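\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\comp}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmn}{D_{m,n}^r}
\newcommand{\pmn}{P_{m,n}^r}
\newcommand{\fd}{\bF_k(\dmn)}
\newcommand{\fp}{\bF_k(\pmn)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Fano schemes of determinants and permanents]{Dimension, Reducedness and Connectedness of Fano Schemes of Determinants and Permanents}
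\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fd$ and $\fp$ be the Fano schemes of $k$-planes on the schemes cut out by the $r\times r$ minors and the $r\times r$ permanents of a generic $m\times n$ matrix. We prove the conjecture of Chan and Ilten that $\bF_1(P^n_{n,n})$ is a reduced local complete intersection of the expected dimension, and we show that for $n\ge3$ it is irreducible, normal and rational. We compute the dimensions of $\fd$ and $\fp$ for all $k,r,m,n$. Finally, we determine exactly when $\fd$ is reduced and exactly when $\fp$ is connected.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field and $1<r\le m\le n$. The $r\times r$ minors of a generic $m\times n$ matrix cut out a subscheme $\dmn$ of $\PP^{mn-1}$, and its $r\times r$ permanents cut out a subscheme $\pmn$. In statements about permanents, the characteristic is not $2$. Our subject is the Fano schemes $\fd$ and $\fp$ of $k$-planes on these two schemes. Both are nonempty exactly when $k<(r-1)n$, and whenever we speak of them we assume $1\le k<(r-1)n$.

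Chan and Ilten \cite{CI} found the components and the dimension of $\bF_1(\dmn)$, and proved that for $r=m=n$ it is a reduced local complete intersection of the expected dimension. They also decided when $\fd$ and $\fp$ are smooth, and when $\bF_k(D^m_{m,n})$ is connected. Three directions remained open. First, they conjectured that lines on the permanental hypersurface also form a reduced scheme of the expected dimension. Second, for general $k,r,m,n$, neither the dimension nor the reducedness of these schemes was known. Third, their necessary and their sufficient conditions for the connectedness of $\fp$ did not match. We state our results for determinants in \S\ref{ss:det} and for permanents in \S\ref{ss:perm}.

\subsection{The Fano scheme $\fd$}\label{ss:det}
For $0\le s\le r-1$, the matrices supported on the union of $s$ given rows and $r-1-s$ given columns form a \emph{standard $s$-compression space}. It lies on both $\dmn$ and $\pmn$, and its projective dimension is
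\[\kappa(s)=mn-(m-s)(s+n-r+1)-1.\]
If $k\le\kappa(s)$, the $k$-planes inside its $\GL_m\times\GL_n$-translates form an irreducible component $\comp_k(s)$ of $\fd$ \cite[Corollary 4.3]{CI}.

\begin{theorem}\label{thm:reduced}
The Fano scheme $\fd$ is reduced if and only if $k=1$ or $k>(r-2)n$.
\end{theorem}

\noindent By \cite[Theorem 1.2]{CI}, the condition $k>(r-2)n$ is equivalent to smoothness. So for $k\ge2$, every singular $\fd$ is non-reduced. Among the singular schemes $\fd$, those settled in \cite{CI} were $\bF_1(D^n_{n,n})$ and, by computer, $\bF_2(D^3_{3,3})$. The proof is in Section~\ref{sec:reduced}.

For $k\ge2$ there can be components other than the $\comp_k(s)$. None of them is larger than $\comp_k(r-1)$, as we show in \S\ref{ss:dimd}.

\begin{theorem}\label{thm:dimd}
We have
\[\dim\fd=(k+1)\big((r-1)n-k-1\big)+(r-1)(m-r+1).\]
\end{theorem}

\subsection{The Fano scheme $\fp$}\label{ss:perm}
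Part (a) of our main theorem on permanents is \cite[Conjecture 8.1]{CI}, which was checked there by computer for $n=3,4$.

\begin{theorem}\label{thm:lines}
Let $F=\bF_1(P^n_{n,n})$.
\begin{enumerate}[(a)]
\item For every $n\ge2$, $F$ is a reduced local complete intersection of the expected dimension $2n^2-n-5$.
\item For $n\ge3$, $F$ is irreducible, normal and rational, and $\omega_F\cong\CO_F(-\binom n2)$.
\item For $n\ge4$, $F$ is locally factorial, and $\CO_F(1)$ generates its Picard group.
\end{enumerate}
\end{theorem}

\noindent See Section~\ref{sec:lines} for the proof. Part (b) corrects the assertion in \cite{CI} that $\fp$ is never irreducible; see Remark~\ref{rem:correction}.

Lines on the hypersurface are exceptional. In all other cases, the $k$-planes supported on $r-1$ fixed rows form a family of the largest dimension.

\begin{theorem}\label{thm:dimp}
Unless $k=1$ and $r=m=n$, we have
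\[\dim\fp=(k+1)\big((r-1)n-k-1\big).\]
\end{theorem}

Mokhtar \cite[Corollary 1.9]{Mok} completed the numerical criterion for the connectedness of $\fd$. Together with it, our last theorem settles the permanental case.

\begin{theorem}\label{thm:conn}
The Fano scheme $\fp$ is connected if and only if $\fd$ is connected and $k\le\kappa(r-2)=(r-2)n+m-r+1$.
\end{theorem}

\noindent These two theorems are proved in \S\ref{ss:dimp} and Section~\ref{sec:conn}. Table~\ref{table} shows Theorems~\ref{thm:reduced} and~\ref{thm:conn} for small hypersurfaces.

\begin{table}[ht]
\begin{tabular}{r c c c c c c}
\hline
$n$&3&4&5&6&7&8\\
\hline
Nonempty iff $k\le$&5&11&19&29&41&55\\
$\bF_k(D^n_{n,n})$ non-reduced iff $2\le k\le$&3&8&15&24&35&48\\
$\bF_k(P^n_{n,n})$ connected iff $k\le$&3&8&13&21&29&40\\
or $k=$&&&&24&34--35&46--48\\
\hline
\end{tabular}
\medskip
\caption{The hypersurface case for $3\le n\le8$}\label{table}
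\end{table}

\subsection{Related work and organization}
Makam and Wigderson \cite{MW} asked whether the coefficients of $\det(z_0A_0+\dots+z_kA_k)$, for generic $n\times n$ matrices $A_l$, generate a radical ideal. Vill, Micha\l ek and Taveira Blomenhofer \cite{VMT} showed over $\mathbb C$ that they do not when $k\ge n^2-n$. Propositions~\ref{prop:radical} and~\ref{prop:nonred} show that radicality fails exactly when $k\ge2$, for minors of every size $r\geq 2$. Our nilpotent element generalizes the bordered determinants used in \cite{VMT} for $2\times2$ matrices.

Our first tool is a Gr\"obner degeneration of matrices of polynomials in one variable, governed by a poset on a cylinder. Initial terms of coefficients of maximal minors of such matrices were studied by Sottile and Sturmfels \cite{SoS}, and the cylinder was suggested to us by the combinatorics in \cite{IMS}. The use of Dilworth's theorem to pass from rank one to higher rank is due to Sturmfels and Sullivant \cite{StS}, who treat a single generic matrix. Linshaw and Song \cite{LS} proved the related fact that arc spaces of determinantal varieties are reduced. Over $\mathbb C$, the dimension of the set of matrix polynomials of bounded rank and degree, which we bound in \S\ref{ss:dimd}, is known from \cite{DD}.

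Our second tool is a theorem from a recent preprint of Xie \cite{Xie}, stated below as Theorem~\ref{thm:xie}. It is used only for Theorem~\ref{thm:lines}(b),(c) and Theorem~\ref{thm:dimp}. The case $r<n$ of Theorem~\ref{thm:dimp} is an immediate consequence of it, so the new content of that theorem is the hypersurface case. There we induct by expanding around one entry, as Xie also does.

Section~\ref{sec:initial} sets up the degeneration. Sections~\ref{sec:reduced}--\ref{sec:conn} treat reducedness, lines, dimension and connectedness in turn. Section~\ref{sec:end} compares the two families and lists what we have not settled. Numbered references to \cite{CI} follow its arXiv version.

\section{Initial Terms and Antichains}\label{sec:initial}

\subsection{Matrices of linear forms}
Let $S=\KK[z_0,\dots,z_k]$. We identify a tuple $(A_0,\dots,A_k)$ of $m\times n$ matrices with the matrix of linear forms $A(z)=\sum z_lA_l$. Let $Z_k^{\det}$ and $Z_k^{\perm}$ be the affine schemes of tuples defined by the coefficients of the $r\times r$ minors, respectively permanents, of $A(z)$. They make sense for all $k$. In each, the open subscheme where the $A_l$ are linearly independent is a Zariski locally trivial $\GL_{k+1}$-bundle over the corresponding Fano scheme. We may therefore study local properties and dimensions on $Z_k^{\det}$ and $Z_k^{\perm}$.

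Given integer weights $w$ on the variables, $\ini_w(f)$ is the sum of the terms of $f$ of \emph{least} weight. We use two standard facts \cite[Chapter 15]{Eis}.
\begin{enumerate}
\item[(F1)] If $J$ is homogeneous for a positive grading, then $J$ and $\ini_w(J)$ have the same Hilbert function, and hence the same dimension.
\item[(F2)] Homogeneous polynomials whose initial forms are pairwise coprime squarefree monomials define a reduced complete intersection.
\end{enumerate}
For a square matrix $A$, let $\pi_{ij}(A)$ be the permanent left after deleting row $i$ and column $j$. Codimension is taken in the ambient affine space unless we say otherwise.

\begin{theorem}[{\cite[Theorem 1.1]{Xie}}]\label{thm:xie}
Let $1\le h\le a\le b$ and $h<b$. The set of $a\times b$ matrices whose $h\times h$ permanents all vanish has dimension $(h-1)b$.
\end{theorem}

\noindent In particular, the $\pi_{ij}$ of an $n\times n$ matrix vanish together in codimension $2n$, and the maximal permanents of an $(n-1)\times n$ matrix vanish together in codimension $n$.

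\subsection{A poset on a cylinder}
Fix $d\ge1$ and consider the generic matrix polynomial $X(t)=A_0+tA_1+\dots+t^dA_d$. Write $(p,q)\in\ZZ^2$ as $(i+am,\,j+bn)$ with $1\le i\le m$ and $1\le j\le n$, and call $a+b$ its \emph{level}. Let $\Pi$ be the set of points with level in $[0,d]$, modulo translation by $(m,-n)$. Then $\Pi$ indexes our variables: $x_{p,q}$ is the $(i,j)$ entry of $A_{a+b}$. The representatives with $1\le p\le m$ are the positions in the block matrix $(A_0|\cdots|A_d)$.

For $u,v\in\Pi$, put $u\le v$ if this holds coordinatewise for some lifts to $\ZZ^2$. This is a partial order, since $np+mq$ is well defined on $\Pi$ and strictly increasing. Give $x_{p,q}$ the weight
\[w(p,q)=(np+mq)^2.\]

\begin{lemma}\label{lem:initial}
Choose rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$, and extend them to sequences indexed by $\ZZ$ via $i_{a+r}=i_a+m$ and $j_{b+r}=j_b+n$. For $0\le e\le rd$, the coefficient of $t^e$ in the corresponding minor or permanent of $X(t)$ has initial form
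\begin{equation}\label{eq:initial}
\pm\prod_{a=1}^r x_{i_a,\,j_{r+1+e-a}}.
\end{equation}
The product of the variables in any $r$-element antichain of $\Pi$ arises in this way.
\end{lemma}

\begin{proof}
Consider the bijections $\phi\colon\ZZ\to\ZZ$ satisfying
\[\phi(a+r)=\phi(a)-r,\qquad \phi(1)+\dots+\phi(r)=\tbinom{r+1}2+re.\]
The terms of our coefficient are the products $\pm\prod_{a=1}^r x_{i_a,j_{\phi(a)}}$ for those $\phi$ with $\phi(1),\dots,\phi(r)\in[1,r(d+1)]$. We minimize the nonnegative integer $\sum_{a=1}^rw(i_a,j_{\phi(a)})$ without this last restriction. Its summands are $r$-periodic in $a$. If $\phi(a)<\phi(a+1)$, exchanging these two values in every period gives another such bijection and lowers the sum by
\[2mn\,(i_{a+1}-i_a)(j_{\phi(a+1)}-j_{\phi(a)})>0.\]
So a minimizer is decreasing, which forces $\phi(a)=r+1+e-a$. This $\phi$ satisfies the restriction because $0\le e\le rd$.

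Now take an $r$-element antichain. Its lifts to $\ZZ^2$ are pairwise incomparable. Hence they use $r$ different residues of $p$ modulo $m$ and $r$ different residues of $q$ modulo $n$, and they are the points $(i_a,j_{\phi(a)})$ for a decreasing bijection $\phi$. Write $\phi(a)=r+1+e-a$. Since all levels lie in $[0,d]$, we get $0\le e\le rd$.
\end{proof}

\section{Reducedness}\label{sec:reduced}

For $k>(r-2)n$ the scheme $\fd$ is smooth \cite[Theorem 1.2]{CI}. So Theorem~\ref{thm:reduced} follows from the next two propositions.

\begin{prop}\label{prop:radical}
The scheme $Z_1^{\det}$ is reduced.
\end{prop}

\begin{prop}\label{prop:nonred}
For $k\ge2$, the scheme $Z_k^{\det}$ is not reduced. If also $k\le(r-2)n$, it is non-reduced at a linearly independent tuple.
\end{prop}

For the first we take $d=1$ and use a lemma whose proof we defer.

\begin{lemma}\label{lem:rankone}
Every nonempty chain in $\Pi$ lies in a set $\Gamma\subset\Pi$ with the following property. For each $c\in\KK^\Pi$ with support exactly $\Gamma$, there is a rank one matrix $X(t)$ of degree at most $d$, with coefficients in $\KK[\eps^{\pm1}]$, whose coordinates are $x_u=\eps^{w(u)}(c_u+O(\eps))$ for all $u\in\Pi$.
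\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:radical}]
Let $I$ be the ideal of $Z_1^{\det}$, and let $J$ be generated by the monomials of the $r$-element antichains. Then $J\subset\ini_w(I)$ by Lemma~\ref{lem:initial}.

Let $f\in\sqrt I$, and let $\Omega\subset\Pi$ contain no $r$-element antichain. By Dilworth's theorem \cite{Dil}, $\Omega$ is a union of at most $r-1$ chains. Apply Lemma~\ref{lem:rankone} to each chain, with sets $\Gamma_h$ and vectors $c_h$, and add the resulting matrices. The sum has rank less than $r$, so $f$ vanishes on it. Looking at the lowest power of $\eps$ gives $\ini_w(f)(\sum c_h)=0$. The vectors $\sum c_h$ are dense in the coordinate subspace indexed by $\bigcup\Gamma_h\supset\Omega$. So no monomial of $\ini_w(f)$ is supported in $\Omega$.

As $\Omega$ was arbitrary, $\ini_w(\sqrt I)\subset J\subset\ini_w(I)$. By (F1), $I=\sqrt I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonred}]
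Put $h=r-2$. Call an $h\times n$ matrix $M$ of linear forms \emph{good} if its maximal minors vanish in codimension at least $3$ in $\KK^{k+1}$; for $h=0$ this is no condition. Goodness is open. It holds for the matrix whose $i$th row has $z_0,z_1,z_2$ in columns $i,i+1,i+2$ and zeros elsewhere. Let $U\subset Z_k^{\det}$ be the open subscheme where the first $h$ rows form a good matrix. We will show that a $(2r-1)$-minor of
\[B=\begin{pmatrix}A_0&A_1\\0&A_2\end{pmatrix}\]
is a nonzero nilpotent on $U$.

Let $A(z)$ be a $\KK$-point of $U$ with first $h$ rows $M$. Let $C$ be the quotient of $S^n$ by the rows of $M$. Then $C$ has projective dimension at most $1$ and is locally free at primes of height at most $2$. At all other primes it has depth at least $2$, so $C$ is reflexive \cite[Proposition 1.4.1]{BH}. The remaining rows of $A(z)$ generate a submodule of $C$ of rank at most one. If this submodule is nonzero, its saturation is graded and reflexive of rank one, hence free, with a generator of degree $0$ or $1$.

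So after subtracting constant combinations of the rows of $M$, the remaining rows have the form $y_iv$ for a single $v\in S^n$, where either all $y_i$ are constant or $v$ is constant. After constant row and column operations, $A(z)$ is therefore supported on $r-1$ rows, or on $r-2$ rows and one column. In both cases $B$ has rank at most $2r-2$. Thus all $(2r-1)$-minors of $B$ are nilpotent on $U$.

Now choose a good $M=\sum z_lM_l$ such that the left $h\times h$ blocks of $M_0$ and $M_2$ are invertible. If $k\le hn$, choose it so that its entries and $z_0$ together span $S_1$. All of these are nonempty open conditions. Over $R=\KK[\eps,\delta]/(\eps^2,\delta^2)$, let $A(z)$ have first $h$ rows $M$, the block
\[\Phi=\begin{pmatrix}z_0&\eps z_1+\delta z_2\\ \eps z_1-\delta z_2&0\end{pmatrix}\]
in rows and columns $r-1,r$, and zeros elsewhere. Every $r$-minor is a multiple of $\det\Phi=0$, so this is an $R$-point of $U$. If $k\le hn$, its closed point is an independent tuple.

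Take the minor of $B$ on the first $r$ upper rows, the first $r-1$ lower rows, the first $r-1$ left columns and the first $r$ right columns. Expand it along the first $h$ left columns, and then along the first $h$ right columns. This splits off the determinants of the two invertible blocks and leaves
\[\det\begin{pmatrix}1&0&\eps\\0&\eps&0\\0&0&\delta\end{pmatrix}=\eps\delta\ne0.\]
So this minor is nonzero in the local ring at the closed point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rankone}]
Lift the chain to a chain in $\ZZ^2$, and refine it to a lattice path with steps $(1,0)$ and $(0,1)$ and the same endpoints. The level is monotone, so it lies in $[0,d]$ on the whole rectangle spanned by the path. Since $np+mq$ increases along the path, the path maps injectively to $\Pi$. Let $\Gamma$ be its image.

Each step enters a new row or a new column of the rectangle. So we can successively choose integers $\alpha_p,\beta_q$ and scalars $\lambda_p,\mu_q\in\KK^*$ such that
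\[\alpha_p+\beta_q=w(p,q),\qquad\lambda_p\mu_q=c_{p,q}\qquad\text{on the path.}\]
We claim that $g(p,q)=\alpha_p+\beta_q-w(p,q)$ is positive on the rest of the rectangle. The difference $g(p+1,q)-g(p,q)$ strictly decreases in $q$, and it vanishes in the column where the path passes from row $p$ to row $p+1$. Suppose the path meets column $q$ in the rows $p',\dots,p''$. For $p<p'$ the passage occurs in an earlier column, so the difference is negative. For $p\ge p''$ it occurs in a later column, so the difference is positive. Since $g(p,q)=0$ for $p'\le p\le p''$, the claim follows.

Extend the standard bases of $\KK^m$ and $\KK^n$ by $e_{i+am}=t^ae_i$ and $e'_{j+bn}=t^be'_j$. Summing over the rows and columns of the rectangle, the matrix
\[X(t)=\Big(\sum_p\lambda_p\eps^{\alpha_p}e_p\Big)\Big(\sum_q\mu_q\eps^{\beta_q}e'_q\Big)^{T}\]
has the required coordinates.
\end{proof}

\section{Lines on the Permanental Hypersurface}\label{sec:lines}

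In this section $r=m=n$, $k=1$ and $Z=Z_1^{\perm}$. Let $f_e$ be the coefficient of $t^e$ in $\perm(A_0+tA_1)$, so that $f_0,\dots,f_n$ define $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:lines}(a)]
By Lemma~\ref{lem:initial}, $\ini_w(f_e)=\prod_{a=1}^nx_{a,\,n+1+e-a}$. These monomials are the products along $n+1$ disjoint antidiagonals of $(A_0|A_1)$. By (F2), $Z$ is a reduced complete intersection of codimension $n+1$. Hence $F$ is a reduced local complete intersection of dimension $2n^2-(n+1)-4$.
\end{proof}

The other two parts rest on the following estimate.

\begin{prop}\label{prop:sing}
For $n\ge3$, the singular locus of $Z$ has codimension at least $\min\{n,4\}$ in $Z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lines}(b),(c)]
By Serre's criterion $Z$ is normal. It is a cone, hence connected, hence irreducible. So $F$ is normal and irreducible. Consider the chart of $F$ on which the first two entries of the first row are $z_0$ and $z_1$. Forgetting the last row maps this chart onto an affine space, and the equations are homogeneous linear in the last row. So a dense open subset of $F$ is a vector bundle over an open subset of affine space, and $F$ is rational. Moreover, $F\subset\Gr(2,n^2)$ is the zero scheme of a regular section of the $n$th symmetric power of the dual tautological bundle. Adjunction gives $\omega_F\cong\CO_F(\binom{n+1}2-n^2)=\CO_F(-\binom n2)$.

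A local complete intersection that is regular in codimension at most $3$ is locally factorial \cite[XI, Corollaire 3.14]{SGA}. For $n\ge4$ this applies to $F$ and to $Z$. Being graded, normal and factorial at the vertex, $\KK[Z]$ is a unique factorization domain. A prime divisor on $F$ gives a $\GL_2$-stable prime divisor on $Z$. Its equation is unique up to a scalar, so it is a semi-invariant, and it defines a section of some $\CO_F(a)$. This proves (c).
\end{proof}

We prove Proposition~\ref{prop:sing} with the help of two lemmas.

\begin{lemma}\label{lem:point}
The points of $Z$ at which all $\pi_{ij}(A_0)$ vanish have codimension at least $3n-1$ in $\KK^{2n^2}$.
\end{lemma}

\begin{lemma}\label{lem:two}
Let $n\ge3$ and let $N\subset S_{n-1}^*$ be two-dimensional. The pencils $A(z)$ for which $N$ annihilates all $\pi_{ij}(A(z))$ have codimension at least $\min\{2n+4,3n\}$.
\end{lemma}

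\begin{proof}[Proof of Proposition~\ref{prop:sing}]
The differential of $\perm\colon\KK^{2n^2}\to S_n$ at $A(z)$ has image spanned by the forms $z_l\pi_{ij}(A(z))$. For $0\ne\lambda\in S_n^*$, let $N_\lambda\subset S_{n-1}^*$ be spanned by $\lambda(z_0\,\cdot)$ and $\lambda(z_1\,\cdot)$. Let $\Sigma_\lambda$ be the cone of pencils whose $\pi_{ij}$ are annihilated by $N_\lambda$. The singular locus of $Z$ is then the union of the sets $Z\cap\Sigma_\lambda$ over $[\lambda]\in\PP^n$. We split this union into three parts.

If $\dim N_\lambda=1$, then $\lambda$ kills all multiples of a linear form, so it is an evaluation at a point of $\PP^1$. Such $[\lambda]$ form a curve. By Lemma~\ref{lem:point} and $\GL_2$-symmetry, they contribute a set of codimension at least $3n-2$.

If $\lambda$ is the sum of the evaluations at $(1,0)$ and $(0,1)$, then $\codim\Sigma_\lambda=4n$ by Theorem~\ref{thm:xie}. By semicontinuity, $\codim\Sigma_\lambda\ge4n$ on a dense open subset of $\PP^n$. This subset contributes codimension at least $3n$.

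The remaining $[\lambda]$ have $\dim N_\lambda=2$ and form a set of dimension at most $n-1$. By Lemma~\ref{lem:two} they contribute codimension at least $\min\{n+5,2n+1\}$.

Subtracting $\codim Z=n+1$ leaves at least $\min\{2n-3,4,n\}=\min\{n,4\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Fix $A_0$, and let $\rho\le n-2$ be the largest size of a nonzero subpermanent. By Laplace expansion, we may permute rows and columns so that the lower right subpermanents of all sizes up to $\rho$ are nonzero. Regard $f_e$ as a polynomial in $A_1$, and give entry $(i,j)$ the weight $(i+j)^2$.

A monomial of $f_e$ uses $e$ distinct rows and $e$ distinct columns, so it has $\sum(i+j)\ge e(e+1)$. By Cauchy--Schwarz its weight is at least $e(e+1)^2$, with equality only for the antidiagonal $i+j=e+1$. The coefficient of that monomial is the lower right subpermanent of $A_0$ of size $n-e$. By (F2), the polynomials $f_{n-\rho},\dots,f_n$ therefore cut out codimension $\rho+1$. With Theorem~\ref{thm:xie}, the total codimension is at least $n(n-\rho)+\rho+1\ge3n-1$.
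\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Set $(z_0,z_1)=(1,t)$ and choose a basis $\mu,\mu'$ of $N$. For each $i$ put
\[G_i=\mu\Big(\prod_{h\ne i}(t+\xi_h)\Big),\qquad H_i=\mu'\Big(\prod_{h\ne i}(t+\xi_h)\Big).\]
These are linearly independent symmetric polynomials in the variables $\xi_h$, $h\ne i$, of degree at most one in each. Let $c_{ih}=G_i\,\partial_hH_i-H_i\,\partial_hG_i$, where $\partial_h=\partial/\partial\xi_h$. If $c_{ih}=0$ for some $h\neq i$, then the degree bound shows that $H_i/G_i$ does not depend on $\xi_h$. By symmetry it is then constant, which is false. So we may fix $\xi\in\KK^n$ at which all $G_i$ and all $c_{ih}$ with $h\ne i$ are nonzero.

Change coordinates by writing row $h$ of the pencil as $(t+\xi_h)u_h+v_h$. Let $U,V$ be the matrices with rows $u_h,v_h$, and give their entries weights $0$ and $1$. Then $\mu(\pi_{ij})$ and $G_i\,\mu'(\pi_{ij})-H_i\,\mu(\pi_{ij})$ have initial forms
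\begin{equation}\label{eq:jets}
G_i\,\pi_{ij}(U)\qquad\text{and}\qquad\sum_{h\ne i,\ l\ne j}c_{ih}\,\frac{\partial\pi_{ij}}{\partial u_{hl}}(U)\,v_{hl}.
\end{equation}
By (F1) it suffices to bound the zero set of \eqref{eq:jets}. By Theorem~\ref{thm:xie}, the first equations confine $U$ to codimension $2n$, and the $U$ whose $(n-2)$-permanents all vanish have codimension $3n$. Suppose instead that $U$ has a nonzero $(n-2)$-permanent. Restrict $V$ to the complementary $2\times2$ block, and let $(i,j)$ run through this block. The second equations become nonzero multiples of the four entries of the block. So they impose at least four conditions on $V$.
\end{proof}

\begin{rem}\label{rem:correction}
Proposition 4.6 of \cite{CI} asserts that $\fp$ is always reducible. For $k=1$, its proof uses the inequality $\codim_{G}(G\cap G')\le\codim_F G'$ for two subvarieties $G,G'$ of an irreducible variety $F$. This can fail if $G\cap G'$ lies in the singular locus. For $r=m=n$, each of $G,G'$ consists of the lines with a given zero row, and lines with two zero rows are singular points of $F$. Indeed, the inequality already fails for the same $G,G'$ inside the irreducible variety $\comp_1(n-1)$, where it would read $2n\le n-1$. We do not use that proposition.
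\end{rem}

\section{Dimension}\label{sec:dim}

\subsection{Dimension of $\fd$}\label{ss:dimd}

\begin{proof}[Proof of Theorem~\ref{thm:dimd}]
The component $\comp_k(r-1)$ has the stated dimension \cite[Corollary 4.3]{CI}. For the upper bound, substitute $z_l=t^l$ and apply Lemma~\ref{lem:initial} with $d=k$. By (F1), $\dim Z_k^{\det}$ is at most the largest size of a set $\Omega\subset\Pi$ with no $r$-element antichain.

Each antidiagonal $p+q=\text{const}$ of $(A_0|\cdots|A_k)$ is an antichain. Indeed, lifts of two of its points differ by $\pm(a+bm,\,-a-bn)$ with $0<a<m\le n$ and $b\in\ZZ$, and these two coordinates have opposite signs. So $\Omega$ meets each antidiagonal in at most $r-1$ points. There are $m+(k+1)n-1$ antidiagonals, including two of each length $1,\dots,r-2$. Hence
\[|\Omega|\le(r-1)\big(m+(k+1)n-1\big)-(r-1)(r-2).\]
Subtracting $\dim\GL_{k+1}=(k+1)^2$ gives the stated number.
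\end{proof}

\subsection{Dimension of $\fp$}\label{ss:dimp}
Let $N_n$ be the set of $n\times n$ matrices of linear forms in $z_0,z_1,z_2$ whose permanent is zero.

\begin{prop}\label{prop:nets}
For $n\ge3$ we have $\codim N_n\ge3n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dimp}]
The lower bound comes from $\Gr(k+1,(r-1)n)\subset\fp$. We must show that $\dim Z_k^{\perm}\le(k+1)(r-1)n$. If $r<n$, apply Theorem~\ref{thm:xie} to each $A_l$.

Otherwise $r=m=n$ and $k\ge2$, so $n\ge3$. An irreducible component of $Z_k^{\perm}$ is stable under $\GL_{k+1}$, and in particular under permutations of the $A_l$. Let $d_l$ be the dimension of its projection to any $l$ of the matrices, with $d_0=0$. Then $d_{l+1}-d_l$ is the transcendence degree of one matrix over $l$ others, which does not increase with $l$. By Proposition~\ref{prop:nets}, $d_{k+1}/(k+1)\le d_3/3\le n^2-n$.
\end{proof}

We prove Proposition~\ref{prop:nets} by induction. We need two results of Chan and Ilten, both valid for $n\ge3$.
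\begin{enumerate}
\item[(P1)] A linear space of $n\times n$ matrices of codimension $n$ on which the permanent vanishes is defined by the vanishing of a row or a column \cite[Corollary 5.6]{CI}.
\item[(P2)] Some $(n-1)\times n$ matrix of linear forms in $z_0,z_1,z_2$ can be completed to a point of $N_n$ only by the zero row \cite[Lemma 3.7]{CI}.
\end{enumerate}
Put $\nu=n-1$ and $\pi(Y)=(\pi_{ij}(Y))$. For $Y$ of size $\nu\times\nu$ we have
\begin{equation}\label{eq:border}
\perm\begin{pmatrix}Y&x\\y^T&a\end{pmatrix}=a\perm Y+x^T\pi(Y)\,y.
\end{equation}
A bar will denote reduction modulo $z_0$. In the space of triples $(Y,x,y)$ with linear entries, let
\[W=\{\perm Y=0,\ \ \bar x^T\pi(\bar Y)\,\bar y=0\},\qquad L_i=\{\text{row $i$ of $Y$ is zero},\ \ \bar x_i=0\}.\]

\begin{lemma}\label{lem:limit}
Let $\nu\ge3$ and suppose $\codim N_\nu\ge3\nu$. Up to transposition, the only irreducible closed subsets of $W$ of codimension at most $3\nu+2$ are the linear spaces $L_i$.
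\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nets}]
First let $n=3$ and $A(z)\in N_3$. If the conics $\pi_{ij}(A(z))$ have no common zero in $\PP^2$, then three combinations of them form a regular sequence. Their multiples span a $9$-dimensional space of cubics. So the differential of the permanent has rank at least $9$, and $N_3$ has codimension at least $9$ at this point.

Suppose instead that $(1:0:0)$ is a common zero. Then $A_0$ lies in a set of codimension $6$. The pair $(A_1,A_2)$ lies in the variety $Z$ of Section~\ref{sec:lines}, which is irreducible of codimension $4$. The case $A_0=0$ thus has codimension $13$. If $A_0\ne0$, the coefficient of $z_0z_1^2$ in $\perm A(z)$ is the nonzero quadric $\sum(A_0)_{ij}\pi_{ij}(A_1)$. It does not vanish on $Z$, since $Z$ projects onto the irreducible cubic $\perm A_1=0$. This case therefore has codimension at least $6+5$. Letting the common zero vary in $\PP^2$ gives codimension at least $9$.

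Now let $n\ge4$. Using permutations and $\GL_3$, it suffices to bound the codimension of the part of $N_n$ in the slice $a=z_0$ of \eqref{eq:border}, measured in that slice. Suppose it has an irreducible component $\Sigma$ of codimension at most $3n-1=3\nu+2$. The prime ideal $J$ of $\Sigma$ is homogeneous for the grading $\deg Y=2$, $\deg x=\deg y=1$. Give $y$ weight $1$, and give $Y$ and $x$ weight $0$. The initial forms of the coefficients of \eqref{eq:border} are then the equations of $W$. By (F1), induction and Lemma~\ref{lem:limit}, we may assume after transposing that $V(\ini_wJ)$ contains $L_i$ and that $\dim\Sigma=\dim L_i$.

Consider the projection that forgets row $i$ of the whole matrix. It maps $L_i$ onto its target with one-dimensional fibers. If $J$ contained a nonzero polynomial in the other rows, its initial form could not vanish on $L_i$. So $\Sigma$ also dominates the target, and its general fiber is one-dimensional. Thus a general $(n-1)\times n$ matrix with $a=z_0$ is completed to a point of $N_n$ by a nonzero row. But the matrices as in (P2) form a nonempty $\GL_3$-stable open set, which must meet the slice $a=z_0$. This is a contradiction.
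\end{proof}

For Lemma~\ref{lem:limit} we need one more observation.

\begin{lemma}\label{lem:bilinear}
Let $Q\ne0$ be a matrix of binary forms of a common degree. On pairs of vectors $x,y$ of binary linear forms, the condition $x^TQy=0$ has codimension at least $2$. It has codimension at least $3$ unless the rows or the columns of $Q$ span a one-dimensional $\KK$-space.
\end{lemma}

\begin{proof}
If $Q$ has rank one, write $Q=uv^T$ for vectors $u,v$ of forms. The condition becomes $x\cdot u=0$ or $v\cdot y=0$. If the entries of $u$ span a space of dimension $c$, their multiples by linear forms span a space of dimension at least $c+1$, and that dimension is the codimension of $x\cdot u=0$. The same holds for $v$, which settles this case.

Otherwise, choose three distinct points $t_1,t_2,t_3$ at which $Q$ has rank at least $2$. Use the values of $x,y$ at $t_1,t_2$ as coordinates. The equations at $t_1$ and $t_2$ are irreducible quadrics in disjoint variables, so they define an irreducible set of codimension $2$. This set contains the space $x(t_1)=y(t_2)=0$, on which the equation at $t_3$ does not vanish identically.
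\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $\Theta\subset W$ be irreducible and closed, of codimension at most $3\nu+2$. Let $\Y\subset N_\nu$ be the closure of its projection. If $\pi(\bar Y)=0$ on $\Y$, then Theorem~\ref{thm:xie}, applied to the coefficients of $z_1$ and $z_2$ in $Y$, gives $\codim\Y\ge4\nu>3\nu+2$, which is impossible. So Lemma~\ref{lem:bilinear} applies over a general point of $\Y$. It shows that $\codim\Y=3\nu$ and that, after transposing, the rows of $\pi(\bar Y)$ span a $\KK$-space of dimension at most one for all $Y\in\Y$.

Being a component of $N_\nu$, the set $\Y$ is $\GL_3$-stable. So the same holds for the restriction of $\pi(Y)$ to every line in $\PP^2$. As any two points lie on a line, the columns of all values of $\pi(Y)$ lie in one fixed line of $\KK^\nu$. In particular, the first two rows of $\pi(Y)$ are linearly dependent over $\KK$. Write $\ell_1,\dots,\ell_\nu$ for the rows of $Y$. The dependence says that for some $(c_1:c_2)\in\PP^1$, the matrix with rows
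\begin{equation}\label{eq:rows}
c_1\ell_1+c_2\ell_2,\ \ell_3,\ \dots,\ \ell_\nu
\end{equation}
has vanishing maximal permanents.

Suppose that the first two rows of $\pi(Y)$ are both nonzero for general $Y\in\Y$. Then $c_1c_2\ne0$, and $\ell_3,\dots,\ell_\nu$ have a nonzero maximal permanent. For fixed $(c_1:c_2)$, the condition on the rows \eqref{eq:rows} has codimension at least $3\nu$ by Theorem~\ref{thm:xie}. Given these rows, $\perm Y=0$ becomes
\[\perm(\ell_2,\ell_2,\ell_3,\dots,\ell_\nu)=0.\]
This is a quadratic form in $\ell_2$ whose coefficients are twice the maximal permanents of $\ell_3,\dots,\ell_\nu$. Evaluating at three general points gives three nonzero quadrics in disjoint sets of coordinates of $\ell_2$. Letting $(c_1:c_2)$ vary, we get $\codim\Y\ge3\nu+3-1$, a contradiction.

So some row of $\pi(Y)$ vanishes on $\Y$. On constant matrices this condition has codimension $\nu$, by Theorem~\ref{thm:xie}. Since $\codim\Y=3\nu$, it follows that $\Y$ is a product of three components of that locus, each of codimension $\nu$. By $\GL_3$-stability, the three factors coincide and are closed under linear combinations. By (P1), after transposing again if needed, $\Y=\{\ell_i=0\}$.

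Over $\Y$, the remaining equation of $W$ is $\bar x_i\cdot\sum_j\pi_{ij}(\bar Y)\bar y_j=0$. For general $Y\in\Y$ the forms $\pi_{ij}(\bar Y)$ span at least two dimensions, as one sees by taking the other rows to be $z_1(I\,|\,0)+z_2(0\,|\,I)$. So the second factor vanishes in codimension at least $3$. Hence $\Theta\subset L_i$, and equality holds because $\codim L_i=3\nu+2$.
\end{proof}

\section{Connectedness}\label{sec:conn}

Let $T$ be the torus that rescales rows and columns. For a set $R$ of $s$ rows and a set $C$ of $r-1-s$ columns, let $G(R,C)$ be the Grassmannian of $k$-planes in the corresponding standard compression space. We say it has \emph{type} $s$. The schemes $\fd$ and $\fp$ have the same finitely many $T$-fixed points, namely the coordinate subspaces in the various $G(R,C)$ \cite[Proposition 2.3]{CI}. Every connected component of either scheme contains one of them.

\begin{lemma}\label{lem:curves}
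Two fixed points in the same connected component of $\fp$ lie in the same connected component of $\fd$.
\end{lemma}

\begin{proof}
Join the points by a connected projective curve in $\fp$. Taking successive flat limits under one-parameter subgroups that generate $T$, we obtain a connected $T$-stable curve through both points. So it suffices to treat the two ends of a one-dimensional orbit $T\cdot\Lambda$.

The space $\Lambda$ is stable under a subtorus of codimension one. The weight spaces of this subtorus are spanned by single cells of the matrix or by pairs of cells. Comparing the weights of the cells leaves three possibilities for the pairs:
\begin{itemize}
\item all pairs $\{(i,j),(i',j)\}$, for two fixed rows $i,i'$;
\item the analogous pairs for two fixed columns;
\item a single pair of cells in different rows and different columns.
\end{itemize}
Thus $\Lambda$ has a basis of matrix units and of binomials supported on such pairs, all with disjoint supports. Let $\Lambda'$ be obtained by changing both coefficients of each binomial to $1$. The orbits of $\Lambda$ and $\Lambda'$ have the same two ends, so it is enough to show that $\Lambda'$ lies on $\dmn$.

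Write $\Lambda$ as a matrix of linear forms, with one variable for each basis element. Each $r\times r$ permanent vanishes, so each of its nonzero terms shares its monomial with another term. In the third case this cannot happen, since two permutations cannot differ in only one cell. So there are no nonzero terms at all. In the first case, the two terms agree outside rows $i,i'$. They therefore differ by a transposition, between two columns that both carry binomials. So the nonzero terms come in pairs, and each pair cancels in the corresponding minor of $\Lambda'$. The second case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Suppose $\fp$ is connected. Then so is $\fd$, by Lemma~\ref{lem:curves}. If $k>\kappa(r-2)$, then $k>(r-2)n+1$, so $\fp$ is smooth and each of its components is some $G(R,C)$ \cite[Theorem 1.4 and Corollary 5.6]{CI}. It would then equal a single $G(R,C)$. This is impossible, since $\fp$ is stable under permutations of rows and columns.

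For the converse, form a graph on the types $s$ with $k\le\kappa(s)$. Join $s<s'$ if Grassmannians $G(R,C)$ and $G(R',C')$ of these types meet whenever $R\subset R'$ and $C\supset C'$. Counting common cells, this means $k\le\kappa(s')-(s+1+n-r)(s'-s)$. By \cite[Corollary 1.9]{Mok}, this graph is connected when $\fd$ is. It has at least two vertices, because $k\le\kappa(r-2)$.

Let $s<s'$ be an edge. Two Grassmannians of type $s$ that differ by exchanging one row, or one column, meet a common Grassmannian of type $s'$. Also, each Grassmannian of type $s'$ meets one of type $s$. So all those of types $s$ and $s'$ lie in one connected component of $\fp$. Running over the edges, all fixed points lie in one component, and $\fp$ is connected.
\end{proof}

\section{Comparisons and Open Questions}\label{sec:end}

It was observed in \cite{CI} that $\fd$ has larger dimension than $\fp$ for large $k$. Theorems~\ref{thm:dimd} and~\ref{thm:dimp} show that
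\[\dim\fd-\dim\fp=(r-1)(m-r+1)\]
in every case except that of lines on the two hypersurfaces. In that case the two schemes have the same dimension, and hence the same degree, computed in \cite[Proposition 6.3]{CI}. Yet for $n\ge3$ one has $n$ components and the other is irreducible.

Theorem~\ref{thm:reduced} has no permanental counterpart here. The scheme $\bF_1(P^n_{n,n})$ is reduced, while $\bF_4(P^3_{3,3})$ is not in characteristic zero \cite[\S7.2]{CI}.

\begin{question}
For $k\ge2$, is every singular $\fp$ non-reduced? For which $r,m,n$ is $\bF_1(\pmn)$ reduced?
\end{question}

We also do not expect Proposition~\ref{prop:sing} to be sharp for large $n$. Lemma~\ref{lem:point} suggests the following.

\begin{question}
For $n\ge3$, does the singular locus of $\bF_1(P^n_{n,n})$ have codimension exactly $2n-3$ in it?
\end{question}

\end{document}
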